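\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
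\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\rdep}{r_{\mathrm{dep}}}
\newcommand{\rgen}{r_{\mathrm{gen}}}

\begin{document}
\emergencystretch 3em
\title{\bf The minimum rank of multipartite bound entanglement is logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Horodecki, Smolin, Terhal, and Thapliyal says that a bipartite quantum state is distillable if its rank is smaller than that of one of its marginals. This initiated the search for bound entangled states of least rank, which for two parties is now known to be four. We determine the order of growth of the least rank for $m$ parties: a genuinely $m$-partite bound entangled state has rank at least $(1-o(1))\log_2 m$, and rank $6\lceil\log_2 m\rceil+1$ is attained. To our knowledge, it was not known whether the least rank tends to infinity. The lower bound follows from a splitting theorem, which says that an undistillable state of rank $r$ is a mixture of states that are pure and product outside a fixed set of at most $(r+3)2^r$ parties. The theorem holds in all local dimensions, assumes nothing about partial transposes, and its exponential dependence on $r$ is necessary. We also prove that if a genuinely $m$-partite entangled state is undistillable between each party and all the others acting together, then its rank is at least $m+1$. This is sharp for every $m\geq4$, and equality forces the state to be locally equivalent to a symmetric state of qubits.
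\end{abstract}

\newpage
\tableofcontents
\newpage

%-----------------------------------------------------------------------------%
\section{Introduction}

Let $\V_1,\dots,\V_m$ be finite-dimensional complex Hilbert spaces, indexed by a set $[m]=\{1,\dots,m\}$ of \textit{parties}. A \textit{state} is a non-zero positive semidefinite operator $\rho$ on $\V=\V_1\otimes\dots\otimes\V_m$. We do not normalize states. A \textit{decomposition} of $\rho$ is an expression
\begin{align}\label{eq:decomposition}
\rho=\sum_{n}\proj{\psi_n}.
\end{align}
The \textit{entanglement depth} (or \textit{depth}) of $\rho$ is the least $k$ for which there is a decomposition~\eqref{eq:decomposition} in which every $\psi_n$ is a tensor product of vectors that involve at most $k$ parties each. A state is \textit{entangled} if its depth is at least two, and \textit{genuinely $m$-partite entangled} if its depth is $m$ (see~\cite{GT09} for a survey).

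A state $\rho$ is \textit{distillable} if some two parties can obtain, with positive probability, arbitrarily good approximations to a maximally entangled pair of qubits from finitely many copies of $\rho$. All $m$ parties may help, by local operations and classical communication (LOCC). An entangled state that is not distillable is \textit{bound entangled}~\cite{HHH98}. For $S\subseteq[m]$, we say that $\rho$ is \textit{undistillable across $S$} if it is undistillable as a state of the two parties $S$ and $S^c$. This holds if $\rho$ is \textit{PPT across $S$}, meaning that its partial transpose on $S$ is positive semidefinite~\cite{HHH98}.

Every entangled pure state is distillable, so bound entanglement requires mixing. The rank of $\rho$ is the least number of terms in~\eqref{eq:decomposition}, or equivalently the least dimension of an environment that purifies $\rho$. This work concerns the least rank that bound entanglement requires. All logarithms are to base two.

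\subsection{The rank of bound entanglement, from two parties to many}

Horodecki, Smolin, Terhal, and Thapliyal raised the problem of finding bound entangled states of low rank, and proved the first half of the following theorem~\cite[Theorem~1]{HSTT03}. The second half was proven for PPT states in~\cite{HLVC00}, and extended to all undistillable states by Chen and \DJ okovi\'c~\cite[Theorem~10]{CD11}.

\begin{theorem}[Bipartite rank bound]\label{thm:bipartite}
Let $\rho$ be an undistillable state of two parties, and let $\rho_1$ be its marginal on one of them. Then $\rank(\rho)\geq\rank(\rho_1)$. If equality holds, then $\rho$ has a decomposition into $\rank(\rho)$ product vectors.
\end{theorem}

It follows that no bipartite bound entangled state has rank below four (see also~\cite{CC08}), and rank four occurs~\cite{BDM99}. This history is reviewed in~\cite[Section~5.1]{HPS24}.

Much less is known for $m\geq3$. The closest result we are aware of is due to Chen and \DJ okovi\'c~\cite{CD13}, and concerns states that are PPT across \textit{every} subset. They prove that an entangled state of this kind has rank at least four, and that in rank four it is supported on two qutrits or on three qubits. General undistillable states behave differently. Smolin's state~\cite{Smo01} is a bound entangled state of rank four on four qubits, and its three-qubit marginals have rank eight. So the inequality of Theorem~\ref{thm:bipartite} does not extend to groups of parties.

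Let $\rgen(m)$ be the least rank of a bound entangled state that is genuinely $m$-partite entangled. Let $\rdep(m)$ be the least rank of a bound entangled state of depth at least $m$, on any number of parties. In both cases the local dimensions are arbitrary. We know of no earlier lower bound on either quantity that tends to infinity with $m$. We determine both up to a constant factor.

\begin{theorem}[Multipartite rank bound]\label{thm:main}
For every integer $m\geq2$,
\begin{align*}
\log m-\log(\log m+3)\;\leq\;\rdep(m)\;&\leq\;2\lceil\log m\rceil+3,\\
\rdep(m)\;\leq\;\rgen(m)\;&\leq\;6\lceil\log m\rceil+1.
\end{align*}
In particular, $\rdep(m)$ and $\rgen(m)$ are both $\Theta(\log m)$.
\end{theorem}

The lower bound is our main contribution. The upper bounds, which we prove in Section~\ref{sec:examples}, come from states of D\"ur and Cirac~\cite{DC00} and from a variant of them on qutrits. We do not determine the leading constants (see Question~\ref{question}).

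\subsection{A splitting theorem for undistillable states}

The lower bound is a consequence of the following structural result.

\begin{theorem}[Splitting theorem]\label{thm:splitting}
Let $\rho$ be an undistillable state of rank $r$ on $\V_1\otimes\dots\otimes\V_m$. Then there is a set $C\subseteq[m]$ with $\abs{C}\leq(r+3)2^r$ for which
\begin{align*}
\rho=\sum_{i}\rho_i\otimes\proj{x_i},\qquad \sum_i\rank(\rho_i)=r,
\end{align*}
where each $\rho_i$ is a state of the parties in $C$, and each $x_i$ is a tensor product of one vector for every party outside $C$.
\end{theorem}

The proof uses only a single copy of $\rho$. It shows that if no such set $C$ exists, then one local operator per party turns $\rho$ into an entangled state of two qubits. For entangled pure states, this conclusion follows from a lemma of Popescu and Rohrlich~\cite{PR92}, whose proof was completed in~\cite{GG17}.

Here is an outline of the argument. We view the range of $\rho$ as a space of multilinear polynomials, and measure it by its transcendence degree $\tau\leq r$ in place of its dimension. With this change, the inequality of Theorem~\ref{thm:bipartite} becomes true for every group of parties (Proposition~\ref{prop:monotone}). This allows us to degenerate $\rho$ on at most $2\tau$ parties without changing the range of the marginal on the others. The degeneration is a sum of two pieces of smaller transcendence degree. By induction, after discarding $O(2^\tau)$ parties, the range of the marginal lies in the span of $2^{\tau-1}$ product vectors. A theorem of Lovitz and Petrov~\cite{LP23} lets us make these product vectors linearly independent in a robust way. Finally, we show that $\rho$ has no coherence between two of them that differ at too many parties.

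\subsection{A sharp bound under a stronger hypothesis}

A common way to certify undistillability is to check the partial transpose on each single party, as in~\cite{Dur01}. For such states the least rank is linear in $m$, and we find it exactly for $m\geq 4$.

\begin{theorem}\label{thm:single}
Let $m\geq2$, and let $\rho$ be a state of rank $r$ that is undistillable across $\{l\}$ for every $l\in[m]$. Then $\rho$ has depth at most $\max\{1,r-1\}$. In particular, if $\rho$ is genuinely $m$-partite entangled, then $r\geq m+1$. If in addition $r=m+1$, then all single-party marginals have rank two, and invertible local operators map $\rho$ to a state supported on the symmetric subspace of $m$ qubits.
\end{theorem}

Theorem~\ref{thm:single} applies in particular to the states studied in~\cite{CD13}, with no restriction on the rank. We prove it in Section~\ref{sec:single}, where we also show that $r=m+1$ occurs for every $m\geq4$.

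%-----------------------------------------------------------------------------%
\section{Mathematical preliminaries}\label{sec:prelim}

Let $\C[z]$ be the ring of polynomial functions on $\V_1\times\dots\times\V_m$, and let $\C(z)$ be its field of fractions. For $U\subseteq[m]$, let $z_U$ denote the variables of the parties in $U$, and let $\Pol_U\subseteq\C[z]$ be the space of multilinear forms on $\prod_{j\in U}\V_j$. We set $\Pol_\emptyset=\C$. A \textit{product form} in $\Pol_U$ is a product of non-zero linear forms, one for each party in $U$.

Let $\Hs$ be a finite-dimensional Hilbert space, and let $p\in\Pol_{[m]}\otimes\Hs$ be a multilinear map with values in $\Hs$. We write $\spn(p)\subseteq\Hs$ for the span of its values. Let $\R_U(p)\subseteq\Pol_U$ be the span of the forms obtained from $p$ by fixing the arguments outside $U$ and applying a linear functional on $\Hs$. Define
\begin{align*}
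\tau_U(p)=\operatorname{trdeg}_{\C}\,\C(\R_U(p)).
\end{align*}
We drop the subscript when $U=[m]$. Then $\tau(p)\leq\dim\R(p)=\dim\spn(p)$, and $\tau(p)\geq1$ if $p\neq0$. By the Jacobian criterion, the transcendence degree of a family of polynomials is the largest rank attained by its Jacobian matrix.

We call a party $j$ \textit{active} if $\dim\R_{\{j\}}(p)\geq2$, and we call $p$ \textit{concise} if $\R_{\{j\}}(p)=\V_j^*$ for all $j$. A non-zero map becomes concise when each $\V_j$ is replaced by its quotient by the common kernel of $\R_{\{j\}}(p)$. This does not change the spaces $\R_U(p)$.

A state $\rho$ of rank $r$ can be written as $\rho=M^*M$ with $M:\V\to\Hs=\C^r$ surjective. The \textit{associated map} of $\rho$ is
\begin{align*}
p(a_1,\dots,a_m)=M(a_1\otimes\dots\otimes a_m).
\end{align*}
When two parties $j\neq l$ are under discussion, we write the arguments of $p$ as $p(a,b,c)$, where $a\in\V_j$, $b\in\V_l$, and $c$ lists the remaining arguments.

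\begin{definition}
A multilinear map $p$ is \textit{admissible} if for all parties $j\neq l$, all $a,a'\in\V_j$, all $b,b'\in\V_l$, and all $c$,
\begin{align}\label{eq:admissible}
\bigl\lvert\langle p(a,b',c),\,p(a',b,c)\rangle\bigr\rvert\leq\norm{p(a,b,c)}\,\norm{p(a',b',c)}.
\end{align}
\end{definition}

Admissibility is preserved by scaling, by fixing an argument, by precomposing an argument with a linear map, and by taking limits. The next proposition is the only use of undistillability in the proof of Theorem~\ref{thm:splitting}.

\begin{prop}\label{prop:admissible}
The associated map of an undistillable state is admissible.
\end{prop}
\begin{proof}
Let $F_j:\C^2\to\V_j$ send $\ket0,\ket1$ to $a,a'$, and let $F_l:\C^2\to\V_l$ send them to $b,b'$. Let $F$ be the tensor product of $F_j$, $F_l$, and the vectors listed in $c$. If $\sigma=F^*\rho F$ is non-zero, then it is a two-qubit state that can be prepared from $\rho$ by LOCC with positive probability. Every two-qubit state that is not PPT is distillable~\cite{HHH97}, so the partial transpose of $\sigma$ is positive semidefinite. Its principal minor on $\ket{00},\ket{11}$ gives~\eqref{eq:admissible}.
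\end{proof}

When the right side of~\eqref{eq:admissible} vanishes, we obtain an orthogonality relation. For two parties, this observation is~\cite[Lemma~4]{CD11}. We will often use it in the following form.

\begin{lemma}\label{lem:orthogonal}
Let $p$ be admissible, let $j\neq l$, and let $a\in\V_j$ and $b\in\V_l$. If $p(a,b,c)=0$ for all $c$, then
\begin{align*}
\spn\bigl(p(a,\cdot,\cdot)\bigr)\perp\spn\bigl(p(\cdot,b,\cdot)\bigr).
\end{align*}
\end{lemma}
\begin{proof}
Fix $a'$ and $b'$. The function $\langle p(a,b',c),p(a',b,c')\rangle$ is a polynomial in the coordinates of $\bar c$ and $c'$, and by~\eqref{eq:admissible} it vanishes when $c'=c$. Distinct monomials in $\bar c$ and $c$ are linearly independent functions of $c$, so this polynomial is zero.
\end{proof}

We close this section with two facts. The first is a consequence of the splitting theorem for product tensors of Lovitz and Petrov~\cite[Theorem~4 and Corollary~21]{LP23}. A family of product forms \textit{varies} at a party if its linear factors for that party are not all proportional.

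\begin{fact}[Lovitz--Petrov]\label{fact:LP}
If $n$ product forms are linearly dependent, and every proper subfamily is linearly independent, then the family varies at no more than $n-2$ parties.
\end{fact}

By a \textit{valuation} we mean a surjective discrete valuation $v:\C(z)^\times\to\Z$ that vanishes on $\C^\times$, with $v(0)=\infty$. It is \textit{trivial} on a subfield $K$ if it vanishes on $K^\times$.

\begin{fact}\label{fact:valuation}
Let $\C\subseteq K\subseteq\C(z)$ be a subfield, and let $s\in\C(z)$ be transcendental over $K$. Then there is a valuation $v$ that is trivial on $K$ and satisfies $v(s)<0$.
\end{fact}

Indeed, extend $s$ to a transcendence basis $s,t_1,\dots,t_e$ of $\C(z)$ over $K$. The valuation $-\deg_s$ on $K(t_1,\dots,t_e)(s)$ extends to the finite extension $\C(z)$, and the extension can be rescaled to have value group $\Z$.

%-----------------------------------------------------------------------------%
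\section{Extending the bipartite rank bound to groups of parties}\label{sec:monotone}

The goal of this section is the inequality $\tau_U(p)\leq\tau(p)$ for admissible maps. We begin by showing that the zero set of an admissible map is built from products of linear subspaces.

\begin{lemma}\label{lem:zeros}
Let $p$ be admissible, and let $Z\subseteq\V_1\times\dots\times\V_m$ be an irreducible closed subvariety on which $p$ vanishes. Let $L_j\subseteq\V_j$ be the span of the $j$-th projection of $Z$. Then $p$ vanishes on $L_1\times\dots\times L_m$.
\end{lemma}
\begin{proof}
Write $a[j\to x]$ for the tuple $a$ with its $j$-th entry replaced by $x$. Fix $j$, and for $a\in Z$ let
\begin{align*}
N(a)=\{x\in\V_j:p(a[j\to x])=0\}.
\end{align*}
Let $Z^\circ$ be the set of smooth points of $Z$ at which $\dim N(a)$ is least. It is Zariski open and dense in $Z$, so it is a connected complex manifold, and $N$ is a holomorphic map from $Z^\circ$ to a Grassmannian.

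Let $a(t)$ be a holomorphic arc in $Z^\circ$, let $x(t)\in N(a(t))$ be holomorphic, and set $b(t)=a(t)[j\to x(t)]$. Differentiating $p(b(t))=0$ gives
\begin{align*}
\sum_{i\in[m]}p\bigl(b(t)[i\to b_i'(t)]\bigr)=0.
\end{align*}
Since $p(b(t))=0$, the terms of this sum are pairwise orthogonal by~\eqref{eq:admissible}, so they all vanish. The $j$-th term says that $x'(t)\in N(a(t))$. Hence the differential of $N$ is zero, and $N$ is constant on $Z^\circ$. Its value contains $a_j$ for every $a\in Z^\circ$, and so contains $L_j$.

It follows that $p$ vanishes on the product of $L_j$ with the closure of the projection of $Z$ to the other parties. This variety is irreducible, and its projections again span $L_1,\dots,L_m$. Applying this step for $j=1,\dots,m$ in turn proves the lemma.
\end{proof}

Next we use a valuation $v$ to degenerate $p$. The subspaces $\{f\in\V_j^*:v(f)\geq n\}$, for $n\in\Z$, filter $\V_j^*$. Choose coordinates $z_{j,1},z_{j,2},\dots$ on $\V_j$ so that each of these subspaces is spanned by the coordinates it contains. Give $z_{j,i}$ the \textit{weight} $w_{j,i}=v(z_{j,i})$, and give a monomial the sum of the weights of its variables. The \textit{initial form} of $p$ is the sum of its terms of least weight.

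\begin{lemma}\label{lem:initial}
Let $p\neq0$ be admissible, and let $v$ be a valuation that is trivial on $\C(\R(p))$. Then the least weight of a monomial of $p$ is zero. Moreover, the initial form $q$ of $p$ is admissible and satisfies $\tau(q)=\tau(p)$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the least weight. Writing $t^wz=(t^{w_{j,i}}z_{j,i})$, we have
\begin{align}\label{eq:limit}
q(z)=\lim_{t\to0}t^{-\kappa}p(t^wz),
\end{align}
so $q$ is admissible. Let $p_n$ and $q_n$ be the components of $p$ and $q$ in a basis of $\Hs$. Choose $\pi$ with $v(\pi)=1$, let $\Bbbk\supseteq\C$ be the residue field of $v$, and let $c_{j,i}\in\Bbbk$ be the residue of $\pi^{-w_{j,i}}z_{j,i}$. Then $v(p_n)\geq\kappa$, and the residue of $\pi^{-\kappa}p_n$ is $q_n(c)$.

We show that some $q_n(c)$ is non-zero. Let $\mathfrak p$ be the kernel of the homomorphism
\begin{align*}
\C[z]\to\Bbbk[t,t^{-1}],\qquad z_{j,i}\mapsto c_{j,i}\,t^{w_{j,i}}.
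\end{align*}
This is a prime ideal. By our choice of coordinates, the residues $c_{j,i}$ belonging to one party and one weight are linearly independent over $\C$. So $\mathfrak p$ contains no non-zero element of any $\V_j^*$, and the projections of its zero set $Z$ span $\V_1,\dots,\V_m$. The homomorphism sends $q_n$ to $q_n(c)t^\kappa$. If every $q_n(c)$ were zero, then $q$ would vanish on $Z$, and Lemma~\ref{lem:zeros} would give $q=0$, which is false.

Thus $v(p_n)=\kappa$ for some $n$, and $\kappa=0$ because $v$ is trivial on $\C(\R(p))$. Now let $\Phi$ be a polynomial on $\Hs$. If $\Phi(p)=0$, then $\Phi(q)=0$ by~\eqref{eq:limit}. If $\Phi(q)=0$, then $\Phi(p)$ has residue $\Phi(q(c))=0$. It is then an element of $\C(\R(p))$ of positive valuation, so it is zero. Hence the components of $p$ and $q$ satisfy the same polynomial relations, and $\tau(q)=\tau(p)$.
\end{proof}

\begin{prop}\label{prop:monotone}
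If $p\neq 0$ is admissible, then $\tau_U(p)\leq\tau(p)$ for every $U\subseteq[m]$.
\end{prop}
\begin{proof}
Let $K$ be the field generated over $\C(z_{U^c})$ by $\R(p)$. Its transcendence degree over $\C(z_{U^c})$ is at most $\tau(p)$. Algebraically independent elements of $\Pol_U$ remain so over $\C(z_{U^c})$. It therefore suffices to show that every $s\in\R_U(p)$ is algebraic over $K$.

If $s$ is not, then Fact~\ref{fact:valuation} gives a valuation $v$ that is trivial on $K$ and has $v(s)<0$. The variables outside $U$ have weight zero, and every monomial of $s$ is the $U$-part of a monomial of $p$. By Lemma~\ref{lem:initial}, every monomial of $s$ has non-negative weight. So $v(s)\geq0$, a contradiction.
\end{proof}

For $U=\{j\}$ we have $\tau_U(p)=\dim\R_U(p)$. If $p$ is associated with $\rho$, then this is the rank of the $j$-th marginal, so Proposition~\ref{prop:monotone} contains the inequality of Theorem~\ref{thm:bipartite}.

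%-----------------------------------------------------------------------------%
\section{Proving the splitting theorem for undistillable states}\label{sec:splitting}

\subsection{Covering a marginal by few product forms}

The following proposition lowers the transcendence degree at the cost of a few parties.

\begin{prop}\label{prop:step}
Let $p\neq0$ be admissible, let $y=\tau(p)$, and suppose that at least $y$ parties are active. Then there is a set $W\subseteq[m]$ with $\abs{W}\leq2y$, and there are non-zero admissible maps $q',q''$ with $\tau(q'),\tau(q'')<y$, such that
\begin{align*}
\R_{W^c}(p)\subseteq\R_{W^c}(q')+\R_{W^c}(q'').
\end{align*}
\end{prop}
\begin{proof}
We may assume that $p$ is concise. Let $U$ be a set of $y$ active parties, and let $K$ be the field generated over $\C(z_{U^c})$ by $\R(p)$. The transcendence degree of $\Pol_U$ is the dimension of the cone over a Segre variety, namely
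\begin{align*}
1+\sum_{j\in U}(\dim\V_j-1)\geq y+1.
\end{align*}
So some $s\in\Pol_U$ is transcendental over $K$. Choose a valuation $v$ that is trivial on $K$ and has $v(s)<0$, and choose coordinates as in Section~\ref{sec:monotone}. The variables outside $U$ have weight zero. Expand
\begin{align*}
p=\sum_S z^Su_S,\qquad z^S=\prod_{j\in U}z_{j,S_j},\qquad u_S\in\Pol_{U^c}\otimes\Hs,
\end{align*}
and refer to the non-zero summands as \textit{terms}. By Lemma~\ref{lem:initial}, every term has non-negative weight, and the sum $q_0$ of the terms of weight zero is admissible with $\tau(q_0)=y$. On the other hand, some monomial in $\Pol_U$ has negative weight, because $v(s)<0$.

Consider all maps obtained from $q_0$ by setting some of the variables $z_U$ to zero. They are admissible, and have transcendence degree at most $y$. Among those of transcendence degree exactly $y$, let $q$ have the fewest terms. We need two claims.

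\begin{claim}\label{claim:transfer}
We have $\spn(q)=\spn(p)$. Moreover, $\R_{W^c}(q)=\R_{W^c}(p)$ for some set $W$ with $\abs{W}\leq2y$.
\end{claim}

\begin{claim}\label{claim:two}
The map $q$ has at least two terms.
\end{claim}

Assume these for the moment. By Claim~\ref{claim:two}, some variable $z_{j,i}$ with $j\in U$ occurs in some but not all terms of $q$. Obtain $q'$ from $q$ by setting $z_{j,i}$ to zero, and obtain $q''$ by setting the other variables of party $j$ to zero. Both maps are non-zero and have fewer terms than $q$, so both have transcendence degree less than $y$. Since $q=q'+q''$, the proposition follows from Claim~\ref{claim:transfer}.

\begin{proof}[Proof of Claim~\ref{claim:transfer}]
\renewcommand\qedsymbol{$\triangle$}
Let $\mathcal A\subseteq\C[z]$ be the subalgebra spanned by the monomials of non-negative weight. Let $\Lambda:\mathcal A\to\C[z]$ take the part of weight zero, and then set to zero the variables that were used to obtain $q$. This is an algebra homomorphism, and it commutes with fixing arguments outside $U$. So for every $W\supseteq U$ it maps $\R_W(p)\subseteq\mathcal A$ onto $\R_W(q)$, and it induces a surjection of finitely generated domains
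\begin{align*}
\C[\R_W(p)]\to\C[\R_W(q)].
\end{align*}
If such a surjection has a non-zero kernel, then it lowers the transcendence degree. By Proposition~\ref{prop:monotone} we have $\tau_W(p)\leq y$. Hence $\Lambda$ is injective on $\R_W(p)$ whenever $\tau_W(q)\geq y$.

Taking $W=[m]$ gives $\dim\spn(q)=\dim\spn(p)$. The coefficients of $q$ are among those of $p$, so the two spans are equal.

Next, choose $y$ variables on which the Jacobian matrix of $q$ has a non-zero $y\times y$ minor. Let $W$ consist of $U$ and the parties of these variables. Fixing the arguments outside $W$ generically shows that $\tau_W(q)\geq y$. Write $p=\sum_nf_ng_n$, where the $f_n$ are a basis of $\R_W(p)$ and $g_n\in\Pol_{W^c}\otimes\Hs$. Then $q=\sum_n\Lambda(f_n)g_n$, and the forms $\Lambda(f_n)$ are linearly independent. So $\R_{W^c}(p)$ and $\R_{W^c}(q)$ are both spanned by the components of the $g_n$.
\end{proof}

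\begin{proof}[Proof of Claim~\ref{claim:two}]
\renewcommand\qedsymbol{$\triangle$}
Suppose that $q=z^Su_S$. Then $\spn(u_S)=\spn(p)$ by Claim~\ref{claim:transfer}. The monomial $z^S$ has weight zero and some monomial in $\Pol_U$ has negative weight, so there are $j\in U$ and $i$ with $w_{j,i}<w_{j,S_j}$. Since $p$ is concise, there is an index $T$ with $T_j=i$ and $u_T\neq0$. Choose such a $T$ that differs from $S$ in as few positions as possible. It differs from $S$ in some position $l\neq j$, since otherwise $z^T$ would have negative weight.

For $h\in U$, let $e_{h,1},e_{h,2},\dots$ be the basis of $\V_h$ dual to our coordinates. Let $\tilde p$ be obtained from $p$ by restricting each party $h\in U$ to $\spn\{e_{h,S_h},e_{h,T_h}\}$. A term of $\tilde p$ containing both $z_{j,T_j}$ and $z_{l,S_l}$ would contradict the choice of $T$, so $\tilde p(e_{j,T_j},e_{l,S_l},\cdot)=0$. Lemma~\ref{lem:orthogonal} gives
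\begin{align*}
\spn\bigl(\tilde p(e_{j,T_j},\cdot,\cdot)\bigr)\perp\spn\bigl(\tilde p(\cdot,e_{l,S_l},\cdot)\bigr).
\end{align*}
The first space contains $\spn(u_T)$, and the second contains $\spn(u_S)=\spn(p)$. So $u_T=0$, a contradiction.
\end{proof}
With both claims established, the proposition is proven.
\end{proof}

\begin{cor}\label{cor:cover}
Let $p\neq0$ be admissible, and let $y\geq\tau(p)$ be an integer. Then there is a set $C\subseteq[m]$ with $\abs{C}\leq3\cdot2^y-2y-4$ such that $\R_{C^c}(p)$ lies in the span of at most $2^{y-1}$ product forms.
\end{cor}
\begin{proof}
The function $g(y)=3\cdot2^y-2y-4$ satisfies $g(1)=0$ and $g(y)=2g(y-1)+2y$. If fewer than $y$ parties are active, then let $C$ be the set of active parties. Then $\R_{C^c}(p)$ is spanned by one product form, and $\abs{C}\leq y-1\leq g(y)$. This covers the case $y=1$, in which no party is active by Proposition~\ref{prop:monotone}.

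We continue by induction on $y$, and may assume that $\tau(p)=y$ and that at least $y$ parties are active. Take $W,q',q''$ from Proposition~\ref{prop:step}, and let $C',C''$ be the sets that the induction hypothesis provides for $q',q''$. Fixing some arguments of a product form gives a multiple of a product form, so $C=W\cup C'\cup C''$ has the required properties.
\end{proof}

\subsection{Removing the coherence between the product forms}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Let $p$ be the associated map of $\rho$, and let $y=\tau(p)\leq r$. By Proposition~\ref{prop:admissible} and Corollary~\ref{cor:cover}, there is a partition $[m]=C\sqcup D$ with $\abs{C}\leq3\cdot2^y$ for which
\begin{align}\label{eq:expansion}
p=\sum_{a\in[N]}\varphi_a\,x_{a,D},\qquad N\leq2^{y-1}.
\end{align}
Here $\varphi_a\in\Pol_C\otimes\Hs$ is non-zero, $x_{a,l}\in\V_l^*$ is non-zero, and $x_{a,J}=\prod_{l\in J}x_{a,l}$ for $J\subseteq D$.

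Suppose that a subfamily of $n\geq2$ of the forms $x_{a,D}$ varies at no more than $n+y-2$ parties. Move these parties from $D$ to $C$. The $n$ forms become proportional, so we can merge their summands into one, which we delete if it is zero. This lowers $N$ by at least $n-1$, and raises $\abs{C}$ by at most $n+y-2\leq y(n-1)$. Repeating this as long as possible, we reach an expansion~\eqref{eq:expansion} with
\begin{align}\label{eq:size}
\abs{C}\leq3\cdot2^y+y\,2^{y-1},
\end{align}
in which every subfamily of $n\geq2$ forms varies at $n+y-1$ or more parties. After deleting up to $y$ parties, it still varies at $n-1$ or more. By Fact~\ref{fact:LP},
\begin{align}\label{eq:independent}
\text{$(x_{a,D\setminus J})_{a\in[N]}$ is linearly independent for every $J\subseteq D$ with $\abs{J}\leq y$.}
\end{align}

Each party $l\in D$ partitions $[N]$ into \textit{$l$-classes}, where $a$ and $b$ are in the same class if $x_{a,l}$ and $x_{b,l}$ are proportional. Otherwise we say that $l$ \textit{separates} $a$ and $b$. For each $l$-class there is a vector in $\V_l$ at which the forms $x_{a,l}$ of that class vanish and the others do not. We call $a$ and $b$ \textit{linked} if $\spn(\varphi_a)$ and $\spn(\varphi_b)$ are not orthogonal. Again we need two claims.

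\begin{claim}\label{claim:theta}
There is a set $L\subseteq D$ with $\abs{L}\leq y-1$, and a subspace $\Theta\subseteq\C^N$ of dimension at most $y$, such that $\Theta$ contains the all-ones vector and the indicator vector of every $l$-class, for every $l\in D\setminus L$.
\end{claim}

\begin{claim}\label{claim:linked}
Two linked indices are separated by at most $2^{y-2}$ parties in $D\setminus L$.
\end{claim}

We first deduce the theorem. Each linked pair $a,b$ defines a functional $\theta\mapsto\theta_a-\theta_b$ on $\Theta$, which vanishes on the all-ones vector. So we can choose at most $y-1$ linked pairs whose functionals span those of all linked pairs. Let $D'$ be the set of parties in $D\setminus L$ that separate none of the chosen pairs. For $l\in D'$, the chosen functionals vanish on the indicator of every $l$-class. Hence so do the functionals of all linked pairs, and $l$ separates no linked pair. By~\eqref{eq:size} and the claims, the set $C'=[m]\setminus D'$ satisfies
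\begin{align*}
\abs{C'}\leq3\cdot2^y+y\,2^{y-1}+(y-1)+(y-1)2^{y-2}\leq(y+3)2^y\leq(r+3)2^r.
\end{align*}

Group together the indices that no party in $D'$ separates. Then~\eqref{eq:expansion} becomes $M=\sum_iM_i\otimes\bra{x_i}$, with one summand for each group, where $M_i$ acts on the parties in $C'$ and $x_i$ is a product vector on $D'$. Indices in different groups are not linked, so the ranges of the $M_i$ are pairwise orthogonal. These ranges span $\Hs$, since $M$ is surjective. Therefore
\begin{align*}
\rho=M^*M=\sum_iM_i^*M_i\otimes\proj{x_i}\qquad\text{and}\qquad\sum_i\rank(M_i)=r,
\end{align*}
which is the statement of the theorem for the set $C'$. It remains to prove the claims.

\begin{proof}[Proof of Claim~\ref{claim:theta}]
\renewcommand\qedsymbol{$\triangle$}
Call $u\in\V_l$ \textit{regular} if $x_{a,l}(u)\neq0$ for all $a$, and for such a vector let
\begin{align*}
\Theta_l(u)=\Bigl\{\bigl(x_{a,l}(e)/x_{a,l}(u)\bigr)_{a\in[N]}:e\in\V_l\Bigr\}.
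\end{align*}
This subspace contains the all-ones vector. Let $J\subseteq D$ with $\abs{J}\leq y$. By~\eqref{eq:independent}, the maps $\varphi_ax_{a,D\setminus J}$ are linearly independent, so $\R_J(p)=\spn\{x_{a,J}:a\in[N]\}$. By Proposition~\ref{prop:monotone}, the differential of $(x_{a,J})_{a\in[N]}$ has rank at most $y$ at every point. Evaluate it at a tuple of regular vectors $(u_l)_{l\in J}$, and divide its $a$-th row by the value of $x_{a,J}$. This gives
\begin{align}\label{eq:theta}
\dim\sum_{l\in J}\Theta_l(u_l)\leq y.
\end{align}

Start with $L=\emptyset$ and with $\Theta$ spanned by the all-ones vector. While there are $l\in D\setminus L$ and a regular $u$ with $\Theta_l(u)\not\subseteq\Theta$, add $l$ to $L$ and replace $\Theta$ by $\Theta+\Theta_l(u)$. Each step raises the dimension, so by~\eqref{eq:theta} the process stops with $\abs{L}\leq y-1$ and $\dim\Theta\leq y$.

Now fix $l\in D\setminus L$ and an $l$-class. Choose $u_0\in\V_l$ at which exactly the forms of this class vanish, and choose a regular $e\in\V_l$. For small $t\neq0$ the vector $u_0+te$ is regular, so
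\begin{align*}
\bigl(x_{a,l}(te)/x_{a,l}(u_0+te)\bigr)_{a\in[N]}\in\Theta.
\end{align*}
As $t\to0$, this vector tends to the indicator of the class.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:linked}]
\renewcommand\qedsymbol{$\triangle$}
Let $a$ and $b$ be linked. We may assume that some party in $D\setminus L$ separates them, so that $\theta\mapsto\theta_a$ and $\theta\mapsto\theta_b$ are linearly independent on $\Theta$. For $P\subseteq[N]$, let $\Theta|_P$ be the projection of $\Theta$ to the coordinates in $P$.

Start with $P=[N]$ and $J=\emptyset$. Suppose that some $l\in D\setminus(L\cup J)$ has a class that meets $P$ and contains neither $a$ nor $b$. Then add $l$ to $J$, remove the class from $P$, and fix the $l$-th argument of $p$ to be a vector at which exactly the forms of this class vanish. This lowers $\dim\Theta|_P$, because the indicator of the class becomes zero on $P$. When no further step is possible, we have $2\leq\dim\Theta|_P\leq y-\abs{J}$, and we are left with an admissible map
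\begin{align*}
\tilde p=\sum_{c\in P}\gamma_c\,\varphi_c\,x_{c,D\setminus J},\qquad\gamma_c\in\C^\times.
\end{align*}

Let $l\in D\setminus(L\cup J)$ separate $a$ and $b$. Then $P$ is covered by the $l$-classes of $a$ and of $b$. Let $\theta^l\in\{0,1\}^P$ be the indicator of the latter. It lies in the affine space
\begin{align*}
\{\theta\in\Theta|_P:\theta_a=0,\ \theta_b=1\},
\end{align*}
whose dimension is at most $y-\abs{J}-2$. An affine space of dimension $d$ projects injectively onto some $d$ coordinates, so it contains at most $2^d$ vectors with entries in $\{0,1\}$ (this standard observation appears in~\cite{Odl88}). If we show that the vectors $\theta^l$ are distinct, then the number of parties in $D\setminus L$ that separate $a$ and $b$ is at most
\begin{align*}
\abs{J}+2^{y-\abs{J}-2}\leq2^{y-2}.
\end{align*}

Suppose that $\theta^j=\theta^l$ with $j\neq l$. Choose $\alpha\in\V_j$ and $\beta\in\V_l$ with
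\begin{align*}
x_{b,j}(\alpha)=0\neq x_{a,j}(\alpha),\qquad x_{a,l}(\beta)=0\neq x_{b,l}(\beta).
\end{align*}
Every summand of $\tilde p$ vanishes at $\alpha$ or at $\beta$, so $\tilde p(\alpha,\beta,\cdot)=0$. By Lemma~\ref{lem:orthogonal}, the spaces $\spn(\tilde p(\alpha,\cdot,\cdot))$ and $\spn(\tilde p(\cdot,\beta,\cdot))$ are orthogonal. Applying~\eqref{eq:independent} to $J\cup\{j\}$ shows that the first contains $\spn(\varphi_a)$. Applying it to $J\cup\{l\}$ shows that the second contains $\spn(\varphi_b)$. This contradicts the assumption that $a$ and $b$ are linked.
\end{proof}
This establishes Claims~\ref{claim:theta} and~\ref{claim:linked}, and hence the theorem.
\end{proof}

%-----------------------------------------------------------------------------%
\section{Determining the minimum rank up to a constant factor}\label{sec:examples}

In this section we prove Theorem~\ref{thm:main}. We start with two examples, which also show that the exponential bound in Theorem~\ref{thm:splitting} cannot be replaced by a subexponential one.

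Let $m\geq2$ and $t=\lceil\log m\rceil$. For $b\in[t]$, let $S_b$ be the set of parties $j$ for which the $b$-th binary digit of $j-1$ is one. The sets $S_b$ and their complements are $2t$ distinct non-empty sets. For any two parties, some $S_b$ contains exactly one of them. Consequently, a state that is PPT across every $S_b$ is undistillable. This way of certifying undistillability is due to D\"ur and Cirac~\cite[Theorem~1 and the remarks after it]{DC00}.

Write $\ket{i,i'}_b$ for the computational basis vector with the symbol $i$ on $S_b$ and the symbol $i'$ on $S_b^c$, and write $P^b_{i,i'}$ for the projection onto it. Let $G_d=\sum_{i=0}^{d-1}\ket{i}^{\otimes m}$. The partial transpose on $S_b$ fixes diagonal operators, and sends
\begin{align}\label{eq:transpose}
\ket{i}^{\otimes m}\bra{i'}^{\otimes m}\longmapsto\ket{i',i}_b\bra{i,i'}_b.
\end{align}
We will also use the following observation. Suppose that a vector is a product across $S$ and $S^c$, and has non-zero coefficients at $\ket0^{\otimes m}$ and $\ket1^{\otimes m}$. Then it has a non-zero coefficient at the string that is $0$ on $S$ and $1$ on $S^c$.

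Our first example is a member of the family of states studied in~\cite{DC00}.

\begin{example}\label{ex:depth}
Let $t\geq2$ and $m=2^t$. The $m$-qubit state
\begin{align*}
\sigma=\proj{G_2}+\sum_{b\in[t]}\bigl(P^b_{0,1}+P^b_{1,0}\bigr)
\end{align*}
is undistillable, has rank $2t+1$, and has depth at least $2^{t-1}$.
\end{example}

Indeed, by~\eqref{eq:transpose} the partial transpose of $\sigma$ on $S_b$ is a non-negative diagonal matrix apart from one block $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, so $\sigma$ is PPT across $S_b$. Every vector in a decomposition of $\sigma$ lies in the range of $\sigma$, and one of these vectors has a non-zero component along $G_2$. By the observation above, this vector can be a product across a non-empty proper subset $S$ only if $S$ is some $S_b$ or $S_b^c$. So each of its tensor factors involves at least $m/2$ parties.

To obtain genuine $m$-partite entanglement, we use the asymmetric weights of the two-qutrit states in~\cite{HHH99}. Undistillable states that are genuinely multipartite entangled were constructed earlier, for instance by Piani and Mora~\cite{PM07}. The point of the next example is its rank.

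\begin{example}\label{ex:genuine}
Let $m\geq2$ and $\lambda=t+1$. The $m$-qutrit state
\begin{align*}
\omega=\proj{G_3}+\sum_{b\in[t]}\sum_{i\in\Z/3\Z}\bigl(\lambda P^b_{i,i+1}+\lambda^{-1}P^b_{i+1,i}\bigr)
\end{align*}
is undistillable, has rank $6t+1$, and is genuinely $m$-partite entangled.
\end{example}

The partial transpose of $\omega$ on $S_b$ is a non-negative diagonal matrix apart from three blocks $\left(\begin{smallmatrix}\lambda&1\\1&1/\lambda\end{smallmatrix}\right)$, so $\omega$ is PPT across $S_b$. Suppose that $\omega=\sum_n\proj{\psi_n}$, where each $\psi_n$ is a product across some non-empty proper subset. Since $\psi_n$ lies in the range of $\omega$, it has the same coefficient $g_n$ at the three constant strings, and $\sum_n\abs{g_n}^2=1$.

If $g_n\neq0$, then as before $\psi_n$ is a product across some $S_b$. Its coefficient at $\ket{i,i'}_b$ then has the form $e_if_{i'}$, where $e_if_i=g_n$ for all $i$. By the inequality of arithmetic and geometric means,
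\begin{align*}
\sum_i\abs{e_{i+1}f_i}^2\geq3\Bigl(\prod_i\abs{e_if_i}^2\Bigr)^{1/3}=3\abs{g_n}^2.
\end{align*}
Summing over $n$ gives $\sum_{b,i}\operatorname{Tr}(P^b_{i+1,i}\,\omega)\geq3$. But the left side equals $3t/\lambda<3$. This verifies Example~\ref{ex:genuine}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:splitting}, an undistillable state of rank $r$ has depth at most $(r+3)2^r$. Suppose that its depth is at least $m$. Then either $r>\log m$, or $m\leq(\log m+3)2^r$. In both cases $r\geq\log m-\log(\log m+3)$.

The inequality $\rdep(m)\leq\rgen(m)$ holds by definition. The upper bound on $\rdep(m)$ follows from Example~\ref{ex:depth} on $2^{\lceil\log m\rceil+1}$ qubits, and the upper bound on $\rgen(m)$ follows from Example~\ref{ex:genuine}.
\end{proof}

%-----------------------------------------------------------------------------%
\section{A sharp rank bound for states that are undistillable across every single party}\label{sec:single}

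We now prove Theorem~\ref{thm:single}. For $B\subseteq[m]$, let $r_B(\rho)$ be the rank of the marginal of $\rho$ on $B$, with $r_\emptyset(\rho)=1$. The following lemma lifts Theorem~\ref{thm:bipartite} from a marginal to the whole state. Related arguments are used in~\cite{CD13} for states of rank at most four.

\begin{lemma}\label{lem:flat}
Let $B\subseteq[m]$, let $l\notin B$, and let $\rho$ be undistillable across $\{l\}$. Then $r_{B\cup\{l\}}(\rho)\geq r_B(\rho)$. If equality holds, then there are operators $\Pi_i$ on the parties in $B$ for which the states $\rho_i=\Pi_i\rho\Pi_i^*$ satisfy
\begin{align*}
\rho=\sum_i\rho_i,\qquad r_{\{l\}}(\rho_i)=1,\qquad\sum_i\rank(\rho_i)=\rank(\rho),\qquad\sum_ir_B(\rho_i)=r_B(\rho).
\end{align*}
\end{lemma}
\begin{proof}
The marginal on $B\cup\{l\}$ is undistillable across $\{l\}$, so the inequality follows from Theorem~\ref{thm:bipartite}. In the case of equality, that theorem shows that the range of this marginal is $\bigoplus_iE_i\otimes a_i$, where the $a_i\in\V_l$ are pairwise non-proportional, and the direct sum of the $E_i$ is the range of the marginal on $B$. Let $\Pi_i$ be a projection onto $E_i$ that vanishes on the other $E_{i'}$.

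Write $\rho=M^*M$. Then $M=\sum_iM\Pi_i^*$, and $M\Pi_i^*=N_i\otimes\bra{a_i}$ for some operator $N_i$. For $i\neq i'$, choose $\alpha\in\V_l$ orthogonal to $a_i$ but not to $a_{i'}$. Let $\eta,\eta'$ be any vectors on the parties other than $l$. Then $M(\Pi_i^*\eta\otimes\alpha)=0$. Proposition~\ref{prop:admissible}, applied to $\rho$ as a state of two parties, gives
\begin{align*}
M(\Pi_i^*\eta\otimes a_i)\perp M(\Pi_{i'}^*\eta'\otimes\alpha).
\end{align*}
So $N_i$ and $N_{i'}$ have orthogonal ranges, and $\rho=\sum_i\rho_i$. The marginal of $\rho_i$ on $B$ has range $E_i$. Since the $E_i$ are independent, both rank identities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We prove the following statement by induction on $m-\abs{B}$. If $\rho$ is undistillable across $\{l\}$ for all $l\notin B$, then $\rho$ has a decomposition in which, for each vector, all but at most $\rank(\rho)-r_B(\rho)$ of the parties outside $B$ split off as single tensor factors. The case $B=\emptyset$ gives the bound on the depth.

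The statement is trivial for $B=[m]$, so choose $l\notin B$. If $r_{B\cup\{l\}}(\rho)>r_B(\rho)$, then it follows from the statement for $B\cup\{l\}$. Otherwise, take the states $\rho_i$ from Lemma~\ref{lem:flat}. They are undistillable across every single party outside $B$, because $\Pi_i$ acts only on $B$. Repeated use of the inequality in Lemma~\ref{lem:flat} shows that the numbers $\rank(\rho_i)-r_B(\rho_i)$ are non-negative, and they sum to $\rank(\rho)-r_B(\rho)$. In $\rho_i$ the party $l$ splits off, and $r_{B\cup\{l\}}(\rho_i)=r_B(\rho_i)$. Applying the induction hypothesis to each $\rho_i$ and the set $B\cup\{l\}$ finishes the induction.

Now let $\rho$ be genuinely $m$-partite entangled, with rank $m+1$. Equality cannot occur in Lemma~\ref{lem:flat}, so the marginal ranks increase strictly along every chain of subsets. This forces $r_B(\rho)=\abs{B}+1$ for all $B$. We may therefore take each $\V_j$ to be a qubit. For $l\neq1$, the kernel of the marginal on $\{1,l\}$ is spanned by a single vector $k_l$.

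Suppose that $k_l=a\otimes b$. Then the associated map satisfies $p(a,b,\cdot)=0$. It is admissible, since a state that is undistillable across every single party is undistillable. Let $Q$ be the orthogonal projection onto $\spn(p(a,\cdot,\cdot))$. Then $(I-Q)p(a,\cdot,\cdot)=0$, and $Qp(\cdot,b,\cdot)=0$ by Lemma~\ref{lem:orthogonal}. So in the sum
\begin{align*}
\rho=M^*(I-Q)M+M^*QM,
\end{align*}
qubit $1$ splits off from the first summand, and qubit $l$ splits off from the second. This contradicts genuine entanglement.

Thus each $k_l$ is entangled, and after an invertible operator on party $l$ we may assume that $k_l=\ket{01}-\ket{10}$. Every vector in the range of $\rho$ is then fixed by the transpositions $(1\;l)$, which generate the symmetric group.
\end{proof}

The bound $r\geq m+1$ is attained for every $m\geq4$ by a mixture of Dicke states with one added coherence. States of this form appear in~\cite{TAQ18}.

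\begin{example}
Let $m\geq4$, let $D_k$ be the sum of all $m$-bit strings of weight $k$, and let $g_k=2^{k(k-m)}$. The state
\begin{align*}
\rho=\sum_{k=0}^mg_k\proj{D_k}+g_1\bigl(\ket{D_0}\bra{D_m}+\ket{D_m}\bra{D_0}\bigr)
\end{align*}
has rank $m+1$, is PPT across every single party, and is genuinely $m$-partite entangled.
\end{example}

Positivity and the rank follow from $g_0=g_m=1>g_1$. Let $D_k'$ be the analogue of $D_k$ on $m-1$ qubits. When the partial transpose on the first qubit is expanded in the vectors $\ket i\otimes D_k'$, its coefficient matrix is the direct sum of the blocks
\begin{align*}
\begin{pmatrix}g_k&g_{k+1}\\g_{k+1}&g_{k+2}\end{pmatrix}\quad(0\leq k\leq m-2)\qquad\text{and}\qquad\begin{pmatrix}g_1&g_1\\g_1&g_{m-1}\end{pmatrix}.
\end{align*}
These are positive semidefinite, since $g_kg_{k+2}=4g_{k+1}^2$ and $g_{m-1}=g_1$. The partial transpose on the first two qubits has the principal minor $g_2g_{m-2}-g_1^2<0$, so $\rho$ is entangled. Finally, a symmetric vector that is a product across some non-empty proper subset is a tensor power of one vector. So an entangled state supported on the symmetric subspace has depth $m$.

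%-----------------------------------------------------------------------------%
\section{Comparing our upper and lower bounds}

The two bounds on $\rdep(m)$ in Theorem~\ref{thm:main} differ asymptotically by a factor of two. Our proof bounds the depth by $(\tau+3)2^\tau$, where $\tau$ is the transcendence degree of the associated map, and it uses the rank only through the inequality $\tau\leq r$.

In terms of $\tau$, this bound is optimal up to a factor of $O(\tau)$. In Example~\ref{ex:depth}, the product of the two monomials belonging to $\ket{0,1}_b$ and $\ket{1,0}_b$ does not depend on $b$. Hence $\tau\leq t+2$, while the depth is at least $2^{t-1}$. Any improvement of the leading constant in our lower bound must therefore use the difference between $r$ and $\tau$.

\begin{question}\label{question}
Is $\rdep(m)=(2+o(1))\log m$? Does $\rgen(m)$ have the same leading term as $\rdep(m)$?
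\end{question}

%-----------------------------------------------------------------------------%
\end{document}
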